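\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\title{Stabilizability and exact controllability of nonlinear piezoelectric beams with magnetic effects by a single voltage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With magnetic effects, a voltage-actuated piezoelectric beam carries two waves of different speeds and has one boundary input. For almost all parameters the linear model is neither exactly controllable nor exponentially stabilizable. It is shown that this obstruction is peculiar to Hooke's law. For every smooth stress--strain law that is not linear, and for all values of the other parameters, the beam is locally exactly controllable by the voltage near every equilibrium. At all but countably many equilibria where the law has nonzero curvature, an explicit time-periodic boundary feedback makes an arbitrarily small periodic motion exponentially stable. The same feedback, with decreasing amplitude, brings the beam to equilibrium uniformly. Near these equilibria, states of size $\delta$ can be joined in time $O(1/\delta)$ by a voltage of size $O(\delta)$. The results are proven for any number of coupled quasilinear waves sharing one scalar control.
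\end{abstract}

\section{Introduction}

A piezoelectric beam is driven through one pair of electrodes, so it has a single input, the voltage. If the magnetic field is neglected, its stretching is described by one wave equation, which the voltage controls exactly and stabilizes exponentially.

Morris and \"Ozer \cite{MO} kept the magnetic energy. For a beam of length $L$ and thickness $h$, with longitudinal displacement $v$, charge $p$ and voltage $V$, they obtained
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\rho v_{tt}=\big(\alpha_1v_x-\gamma\beta(p_x-\gamma v_x)\big)_x,\qquad \mu p_{tt}=\beta(p_x-\gamma v_x)_x,\\
&v=p=0\quad\text{at }x=0,\\
&\alpha_1v_x-\gamma\beta(p_x-\gamma v_x)=0,\qquad \beta(p_x-\gamma v_x)=-V/h\quad\text{at }x=L,
\end{aligned}\right.
\end{equation}
where all constants are positive. This system carries two waves, with speeds $1/\zeta_1$ and $1/\zeta_2$. They proved that it is exactly observable, and exponentially stabilizable, only when $\zeta_1/\zeta_2$ is a quotient of two integers of opposite parity. For an irrational ratio, feedback of the current gives strong stability, but no feedback gives exponential stability. Polynomial decay of smoother solutions was obtained in \cite{Oz}. Exponential decay can be recovered by adding a mechanical actuator \cite{Ramos}.

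The difficulty is common to all simultaneous control problems \cite{DZ,Lions,TW}. Eigenfrequencies of different waves come arbitrarily close to each other, and one input cannot tell the corresponding modes apart.

Real materials are not exactly linear, and for a nonlinear material \eqref{lin} becomes a quasilinear hyperbolic system. For $N$ coupled waves, the general boundary control theory of such systems uses $N$ controls \cite{CN,Hu,Li}. For trees of quasilinear strings, all exterior nodes but one are controlled in \cite{GL}. Fewer controls suffice if they act in the interior \cite{ACO}. Nonlinearity has been used to move a vanishing characteristic speed away from zero \cite{CGW} and to control the invisible modes of a water tank \cite{Coron02}. None of these results applies to several waves that share one boundary input.

It is proven here that the nonlinearity removes the obstruction found in \cite{MO}, however weak the nonlinearity is. The results hold for any number $N\ge2$ of coupled waves with one scalar control, under a generic condition (H) on the equilibrium.
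\begin{itemize}
\item A voltage of the form
\[
V(t)=\text{bias}+\text{small periodic signal}-f(t)\cdot(\text{velocities at }x=L),
\]
with an explicit periodic gain $f$, makes a small periodic motion exponentially stable. If the amplitude of the signal is halved after each period, the state tends to the equilibrium uniformly (Theorem \ref{stab}).
\item Any two states within $\delta$ of the equilibrium can be joined in time $O(1/\delta)$ by a solution of size $O(\delta)$ (Theorem \ref{exact}). The time cannot stay bounded as $\delta\to0$ (Proposition \ref{lower}).
\item The beam is locally exactly controllable, for \emph{all} values of its parameters, as soon as its stress--strain law is not linear (Corollary \ref{beam}).
\end{itemize}

The mechanism is as follows. A small voltage signal, or dither, modulates the wave speeds. If it is tuned to the round-trip time of one wave, it slowly compresses some parts of that wave and stretches others by a large factor $H$, and it leaves the other waves unchanged. A stretched part has very small derivatives. It can therefore be absorbed at the boundary with little effect on the other waves. The stretching is then undone and applied to another part. About $H$ such cycles remove the whole wave. Each disturbs the others by $O(H^{-3/2})$ in $H^1$, so the total disturbance is small.

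Several ingredients are borrowed. Working near a nontrivial loop of states is Coron's return method \cite{Coron92}, and slow deformations between equilibria are used as in \cite{Coron02}. The focusing of waves in a resonantly modulated cavity is known from \cite{Cooper,LP}. The averaging is of the kind used in weakly nonlinear optics \cite{JMR,MR}. Controllability is deduced from stabilizability by Russell's principle \cite{Russell}. What appears to be new is the use of focusing to separate waves that share an input.

The model is described in Section \ref{S2}, and Section \ref{S3} contains the well-posedness results. The feedback is constructed in Section \ref{S4}. Exact controllability is proven in Section \ref{S5}. The proof of an averaging lemma is in the appendix. Throughout, $\T=\R/2\mathbb Z$, and $H^r$ and $L^2$ norms are taken over $0<x<1$.

\section{Nonlinear piezoelectric beam model with magnetic effects}\label{S2}

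Let $F$ be a smooth function on an open interval containing $0$, with $F'(0)=0$ and $F''>0$. Keep the kinetic and magnetic energies of \cite{MO}, and take the stored energy density
\[
W(v_x,p_x)=F(v_x)+\frac\beta2(p_x-\gamma v_x)^2 .
\]
With $q=(v,p)^{\rm T}$ and $M={\rm diag}(\rho,\mu)$, Hamilton's principle gives
\begin{equation}\label{nl}
Mq_{tt}=\big(\nabla W(q_x)\big)_x,\qquad q(0,t)=0,\qquad \nabla W(q_x(L,t))=(0,-V(t)/h)^{\rm T}.
\end{equation}
Hooke's law $F(v_x)=\alpha_1v_x^2/2$ gives back \eqref{lin}.

\subsection*{First-order form}
Set $\sigma=M^{-1/2}\nabla W(q_x)$ and $u=M^{1/2}q_t$, and rescale $x$ and $t$ so that $L=1$. Then \eqref{nl} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&S(\sigma)\sigma_t=u_x,\qquad u_t=\sigma_x,\\
&u(0,t)=0,\qquad \sigma(1,t)=V(t)\,b,
\end{aligned}\right.
\end{equation}
where, with $\alpha=F''(v_x)$,
\begin{equation}\label{Sbeam}
S=\begin{pmatrix}\rho/\alpha&\gamma\sqrt{\rho\mu}/\alpha\\ \gamma\sqrt{\rho\mu}/\alpha&\gamma^2\mu/\alpha+\mu/\beta\end{pmatrix},\qquad b=\begin{pmatrix}0\\-1/(h\sqrt\mu)\end{pmatrix}.
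\end{equation}
The matrix $S$ is the Hessian of the complementary energy. The components of $u(1,t)$ are multiples of the tip velocity and of the current.

From now on \eqref{sys} is considered for $\sigma,u\in\R^N$ with any $N\ge2$. Here $b\in\R^N$ is nonzero, and $S=\nabla^2\Phi$ is positive definite, where $\Phi$ is smooth on an open set $\mathcal O\subset\R^N$. Let $\mathcal J$ be an open interval with $\mathcal Jb\subset\mathcal O$. Each constant voltage, or bias, $s\in\mathcal J$ gives an equilibrium $U_s=(sb,0)$ of the state $U=(\sigma,u)$.

Let $\zeta_j(\sigma)^2$, with $\zeta_j>0$, be the eigenvalues of $S(\sigma)$, and let $e_j(\sigma)$ be orthonormal eigenvectors. Fix a bias $s_*$ and write $\sigma_*=s_*b$, $U_*=U_{s_*}$ and $A_0=S(\sigma_*)$. Without an argument, $\zeta_j$, $\nabla\zeta_j$ and $e_j$ are evaluated at $\sigma_*$. Put $b_j=b\cdot e_j$.

\begin{definition}
The bias $s_*$ satisfies condition (H) if, after relabeling,
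\begin{itemize}
\item[(H1)] $b_j\ne0$ for $j=1,\dots,N$;
\item[(H2)] $\zeta_1,\dots,\zeta_N$ are linearly independent over $\mathbb Q$;
\item[(H3)] $\nabla\zeta_j\ne0$ for $j=1,\dots,N-1$.
\end{itemize}
\end{definition}

The eigenfrequencies of the $j$th wave of the linearized system are the solutions of $\cos(\omega\zeta_j)=0$. Under (H2) different waves have no eigenfrequency in common, but there is no gap between their spectra. For $N=2$ this is the irrational case of \cite{MO}. Condition (H3) says that all speeds but one depend on the state.

For example, $\Phi=\sum\Phi_j(\sigma_j)$ and $b=(1,\dots,1)^{\rm T}$ describe $N$ nonlinear strings pulled by the same force. Then (H) holds if their travel times are rationally independent and $\Phi_j'''(s_*)\neq0$ for all but one $j$.

\begin{lemma}\label{beamH}
For the beam, {\rm(H)} holds at every equilibrium where $F'''\ne0$ and $\zeta_1/\zeta_2$ is irrational. These are all but countably many of the equilibria where $F'''\ne0$.
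\end{lemma}

\pf The strain at bias $s$ is given by $F'(v_x)=-\gamma s/h$. The off-diagonal entry in \eqref{Sbeam} is nonzero, so $b$ is not an eigenvector, and (H1) holds. If $F'''\ne0$, then $\zeta_1^2\zeta_2^2=\rho\mu/(\beta\alpha)$ has a nonzero derivative in $s$, which gives (H3). Finally,
\[
\frac{\zeta_1}{\zeta_2}+\frac{\zeta_2}{\zeta_1}=\sqrt{\frac{\beta}{\rho\mu}}\left(\frac{\rho+\gamma^2\mu}{\sqrt\alpha}+\frac\mu\beta\sqrt\alpha\right).
\]
The right side takes each value for at most two values of $\alpha$, and $\alpha$ is strictly monotone on each interval where $F'''\neq0$. $\square$

\section{Well-posedness}\label{S3}

For $r=1,2$ let $X^r$ be the space of functions on $(0,1)\times(0,T)$ with finite norm
\[
\|U\|_{X^r}=\operatorname*{ess\,sup}_{0<t<T}\ \sum_{k=0}^r\|\partial_t^kU(t)\|_{H^{r-k}} .
\]
It is an algebra, with a constant independent of $T$. For fixed $T$, closed balls of $X^2$ are compact in $C^1$. A \emph{solution} of \eqref{sys} means a solution in $X^2$. It is classical, and its voltage is $C^1$. Define
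\begin{align*}
\D^1&=\{(z,y)\in H^1:\ y(0)=0,\ z(1)=0\},\\
\D^2&=\{(z,y)\in H^2\cap\D^1:\ z_x(0)=0,\ y_x(1)=0\}.
\end{align*}
Thus $U_s+\D^2$ is the set of $H^2$ states compatible with the constant voltage $s$.

A \emph{reference} is a smooth function $\bar U=(\bar\sigma,\bar u)$ that satisfies the boundary conditions in \eqref{sys} for some voltage, and that equals an equilibrium near $t=0$ and near $t=T$. Its residual is
\[
G=(G_1,G_2)=\big(\bar u_x-S(\bar\sigma)\bar\sigma_t,\ \bar\sigma_x-\bar u_t\big).
\]
Consider the linear system for $Z=(z,y)$,
\begin{equation}\label{L}
Az_t+Bz-y_x=G_1,\qquad y_t-z_x=G_2,\qquad y(0,t)=0,
\end{equation}
and the coefficients
\begin{equation}\label{AB}
A=S(\bar\sigma+\tilde z),\qquad B=\int_0^1S'(\bar\sigma+\vartheta\tilde z)[\bar\sigma_t]\,d\vartheta .
\end{equation}
The third derivative of $\Phi$ is symmetric, so $B\tilde z=(S(\bar\sigma+\tilde z)-S(\bar\sigma))\bar\sigma_t$. Hence $\bar U+Z$ solves \eqref{sys}, for some voltage, exactly when $Z$ solves \eqref{L}--\eqref{AB} with $\tilde z=z$ and $z(1,t)\in\R b$.

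The linear system will be closed by the feedback
\begin{equation}\label{BC}
z(1,t)=-\big(f(t)\cdot y(1,t)\big)\,b .
\end{equation}

\begin{lemma}\label{wp}
Fix $K_0\ge1$ and $r\in\{1,2\}$. Let $\eps$ be small and $1\le T\le K_0/\eps$. Let $A$ and $B$ be symmetric, with $K_0^{-1}\le A\le K_0$ and
\[
\|A_t\|_{X^1}+\|A_x\|_{X^1}+\|B\|_{X^r}\le K_0\eps .
\]
Let $G$ and $f$ be smooth and vanish near $t=0$ and $t=T$. Assume either that $f\equiv0$, or that the following hold:
\begin{itemize}
\item[(a)] $s_*$ satisfies {\rm(H)}, $|A-A_0|\le K_0\eps$ and $\|f\|_{C^2}\le K_0$;
\item[(b)] at each time, $f=gb$ or $f=ge_j/(\zeta_jb_j)$ for some $j$, with $0\le g\le1$;
\item[(c)] outside at most $K_0$ intervals of length at most $K_0$, $f$ equals $0$ or $b$.
\end{itemize}
Then for each $Z(0)\in\D^r$, the problem \eqref{L}, \eqref{BC} has a unique solution in $X^r$. Moreover $Z(T)\in\D^r$ and
\begin{equation}\label{est}
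\|Z\|_{X^r}\le C\big(\|Z(0)\|_{H^r}+T\|G\|_{X^r}\big).
\end{equation}
If $G=0$, then $\|Z(t)\|_{L^2}\le C\|Z(t')\|_{L^2}$ for $t\ge t'$. The constant $C$ does not depend on $\eps$.
\end{lemma}

\pf Suppose first that $A$ and $B$ are smooth. The compatibility conditions at $t=0$ say that $Z(0)\in\D^r$, whatever the coefficients. Existence is then classical \cite{BC,RM}, once the incoming characteristic variables are shown to be determined by the outgoing ones. This is clear for $f=0$ and is checked below for $f\neq0$.

Let $Z_k=(z_k,y_k)=\partial_t^kZ$ and
\[
n(t)^2=\sum_{k\le r}\int_0^1(Az_k\cdot z_k+|y_k|^2)\,dx .
\]
By \eqref{L}, $n(t)$ is equivalent to $\|Z(t)\|_{H^r}$ and to $\sum_k\|Z_k(t)\|_{H^{r-k}}$, up to terms bounded by $C\|G\|_{X^r}$. Each $Z_k$ solves \eqref{L} with a right side whose $L^2$ norm is at most $C\eps n+C\|G\|_{X^r}$.

Where $f=0$ or $f=b$, the boundary term in the energy identity for $Z_k$ is $0$ or $-|b\cdot y_k(1,t)|^2$. There $n'\le C\eps n+C\|G\|_{X^r}$.

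On the remaining intervals, let $\hat\zeta_j^{\,2}$ and $\hat e_j$ be the eigenvalues and eigenvectors of $A(x,t)$ near $\zeta_j^2$ and $e_j$. Set
\begin{equation}\label{w}
w_j^\pm=\tfrac12\big(\hat\zeta_j\,\hat e_j\cdot z_k\mp\hat e_j\cdot y_k\big).
\end{equation}
These variables are transported with speeds $\pm1/\hat\zeta_j$, with right sides of the size just stated. At $x=0$, $w_j^+=w_j^-$. At $x=1$ write $z_k=\lambda b$, $\hat b_l=b\cdot\hat e_l$ and $\hat f_l=f\cdot\hat e_l$. Then \eqref{BC} becomes
\begin{equation}\label{refl}
w_l^-=-w_l^++\hat\zeta_l\hat b_l\lambda,\qquad
\Big(1+\sum_l\hat\zeta_l\hat b_l\hat f_l\Big)\lambda=2\sum_l\hat f_lw_l^+-\sum_{i=1}^k\binom kif^{(i)}\cdot y_{k-i}.
\end{equation}
By (b), the factor in front of $\lambda$ is at least $1-C\eps$. The last sum is bounded by $Cn+C\|G\|_{X^r}$, since $H^1\subset L^\infty$.

Integration along characteristics now shows that $n$ grows by a bounded factor on each of these intervals, up to the contribution of $G$. On any time interval of bounded length it also bounds $w_j^\pm(x,\cdot)$ in $L^2(dt)$, uniformly in $x$. Gronwall's lemma gives \eqref{est}. The same argument with $k=0$ alone gives the $L^2$ estimate and uniqueness, and it needs only $A$ Lipschitz and $B$ bounded.

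For general $A$ and $B$, extend the coefficients by reflection and mollify. Their norms change by a bounded factor, and they converge uniformly. The corresponding solutions converge weakly$^*$ in $X^r$ to the unique solution, and the bounds pass to the limit. $\square$

\begin{lemma}\label{fp}
Let $\bar U$ be a reference, and let $\varrho>0$ be such that the $\varrho$-neighborhood of its stresses, in the sense of $\|\tilde z\|_{X^2}\le\varrho$, lies in a compact subset of $\mathcal O$. Let $\mathcal K\subset X^2$ be convex and closed under uniform convergence. Suppose that whenever $\|\tilde z\|_{X^2}\le\varrho$, the system \eqref{L}--\eqref{AB} has a solution $Z\in\mathcal K$ with $\|Z\|_{X^2}\le\varrho$. Then it has such a solution with $\tilde z=z$.
\end{lemma}

\pf The ball $\|\tilde z\|_{X^2}\le\varrho$ is convex and compact in $C^1$. Assign to $\tilde z$ the set of first components $z$ of all such solutions. These sets are nonempty and convex, and the assignment has a closed graph in $C^1$. By the Kakutani--Fan theorem \cite{Fan} it has a fixed point. $\square$

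\section{Exponential stabilizability}\label{S4}

In this section $s_*$ satisfies (H).

\subsection*{The dither}
For $j\le N-1$ and an integer $m_j\ge1$, define
\[
\Omega_j=\frac{\pi m_j}{\zeta_j},\qquad
\Sigma_j(x)=\sum_{l=1}^Nb_l\frac{\cos(\Omega_j\zeta_lx)}{\cos(\Omega_j\zeta_l)}\,e_l,\qquad
\Gamma_j=\frac1{\zeta_j^2}\int_0^1\nabla\zeta_j\cdot\Sigma_j(x)\cos(\pi m_jx)\,dx .
\]
By (H2), no multiple of $\Omega_j$ is an eigenfrequency. The function $\Sigma_j$ is the stress profile of the linear response to a voltage of frequency $\Omega_j$. The number $\Gamma_j$ measures how much this response changes the round-trip time of wave $j$.

\begin{lemma}
The integers $m_j$ can be chosen so that $\Gamma_j\ne0$ for all $j\le N-1$.
\end{lemma}

\pf Write $m=m_j$, $d_l=b_l\nabla\zeta_j\cdot e_l$ and $\eta_l=\zeta_l/\zeta_j$. Integration gives
\[
(-1)^m\zeta_j^2\,\Gamma_j=\frac{d_j}2+\frac1{\pi m}\sum_{l\ne j}\frac{d_l\,\eta_l}{\eta_l^2-1}\tan(\pi m\eta_l).
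\]
By (H1) and (H3), some $d_l$ is nonzero. By (H2) and Kronecker's theorem, the points $(m\eta_l)_{l\ne j}$ are dense modulo $1$. If $d_j\ne0$, take $m$ large with all the tangents bounded by $1$. If $d_j=0$, the sum is a nonzero function of independent angles, and $m$ can be chosen so that it does not vanish. $\square$

Fix such $m_j$, and let $m_*$ be the largest of them. Let $H\ge2$ be a parameter, and set
\[
I=\Big(-\frac1{\pi m_*H},\frac1{\pi m_*H}\Big)\subset\T,\qquad P=\lceil2\pi m_*H\rceil,\qquad \Lambda_j=\frac{\log H}{\pi m_j}.
\]
Let $\Psi_j:\T\to\T$ be the flow of $\dot\theta=\sin(\pi m_j\theta)$ at time $\Lambda_j$. Explicitly,
\begin{equation}\label{stretch}
\Psi_j'(\theta)=\Big(H^{-1}\cos^2\frac{\pi m_j\theta}2+H\sin^2\frac{\pi m_j\theta}2\Big)^{-1},\qquad\text{so}\qquad \Psi_j'\ge\frac H2\ \text{ on }2\bar I .
\end{equation}
Choose $\varphi_j\in C_c^\infty((0,1)\cup(1,2))$ with $\varphi_j(2-\tau)=-\varphi_j(\tau)$ and $\int_0^1\varphi_j=\Lambda_j$.

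Introduce the slow time $\tau=\eps t$, and put $\tau_*=2(N-1)P+4$ and $T=\tau_*/\eps$. The slow intervals $[2i,2i+2]$, for $1\le i\le(N-1)P$, are called \emph{cycles}. Group them into $N-1$ blocks of $P$ consecutive cycles, one block for each wave $j\le N-1$. Give each cycle a phase $\theta_i\in\T$, so that the phases in each block are $P$ equally spaced points. The arcs $\theta_i+I$ of one block then cover $\T$.

The order of the blocks, the order of the phases in a block and their common offset are arbitrary. All estimates below are uniform in these choices.

In cycle $i$ of block $j$, set
\begin{equation}\label{dither}
V^{(1)}=\frac{\varphi_j(\tau-2i)}{\Gamma_j}\sin(\Omega_jt+\pi m_j\theta_i),\qquad \sigma^{(1)}=V^{(1)}\,\Sigma_j(x).
\end{equation}
Outside the cycles both are zero.

\begin{lemma}\label{ref}
There is a reference $\bar U$ with voltage $s_*+\eps V^{(1)}$ such that $\bar U-U_*=O(\eps)$, $\bar\sigma=\sigma_*+\eps\sigma^{(1)}+O(\eps^2)$ and $G=O(\eps^3)$, in every $C^k$ norm. It equals $U_*$ at all times outside the support of the amplitudes $\varphi_j(\tau-2i)$.
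\end{lemma}

\pf Treat $t$ and $\tau$ as independent variables. In cycle $i$ of block $j$ let
\[
u^{(1)}=-\frac{\varphi_j(\tau-2i)}{\Gamma_j\Omega_j}\cos(\Omega_jt+\pi m_j\theta_i)\,\Sigma_j'(x).
\]
Then $A_0\partial_t\sigma^{(1)}=\partial_xu^{(1)}$ and $\partial_tu^{(1)}=\partial_x\sigma^{(1)}$, with $u^{(1)}=0$ at $x=0$ and $\sigma^{(1)}=V^{(1)}b$ at $x=1$. Next solve
\begin{align*}
A_0\partial_t\sigma^{(2)}-\partial_xu^{(2)}&=-A_0\partial_\tau\sigma^{(1)}-S'(\sigma_*)[\sigma^{(1)}]\partial_t\sigma^{(1)},\\
\partial_tu^{(2)}-\partial_x\sigma^{(2)}&=-\partial_\tau u^{(1)},
\end{align*}
with $u^{(2)}=0$ at $x=0$ and $\sigma^{(2)}=0$ at $x=1$. The right sides contain only the frequencies $\Omega_j$ and $2\Omega_j$, which are not eigenfrequencies. So there is a smooth solution with the same frequencies, and its amplitudes are multiples of $\varphi_j'$ and $\varphi_j^2$. Take $\bar U=U_*+\eps U^{(1)}+\eps^2U^{(2)}$. $\square$

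\subsection*{The feedback}
Fix the following smooth cutoffs, with values in $[0,1]$:
\begin{itemize}
\item $g_0$, which vanishes for $t\le1/2$ and equals $1$ for $t\ge1$;
\item $g_1\in C_c^\infty(0,\ell)$, which equals $1$ on an interval longer than $2\max_j\zeta_j$;
\item $\chi_j$ on $\T$, which equals $1$ on $\Psi_j(I)$ and is supported in $\Psi_j(2\bar I)$.
\end{itemize}
Let $t_0=1/\eps$, and let $t_i=(2i+1)/\eps$ be the middle of cycle $i$. Define
\begin{equation}\label{gain}
f(t)=\begin{cases}
g_0(t)\,g_0(t_0-t)\,b,&0\le t\le t_0,\\[1mm]
g_1(t-t_0)\,\dfrac{e_N}{\zeta_Nb_N},&t_0\le t\le t_0+\ell,\\[3mm]
g_1(t-t_i)\,\chi_j\Big(1-\dfrac t{\zeta_j}-\theta_i\Big)\dfrac{e_j}{\zeta_jb_j},&t_i\le t\le t_i+\ell,\ \text{cycle $i$ in block $j$},
\end{cases}
\end{equation}
and $f=0$ at all other times. The intervals $[t_i,t_i+\ell]$, for $i\ge0$, are called \emph{gates}.

For the beam, the first line of \eqref{gain} is the current feedback of \cite{MO}. The first gate absorbs wave $N$. Each later gate absorbs the part of wave $j$ that has just been stretched. For small $\eps$, $\bar U=U_*$ wherever $f\ne0$.

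The main estimate is the following. It holds for a whole neighborhood of coefficients, which is what a quasilinear problem requires. Put $\bar A=S(\sigma_*+\eps\sigma^{(1)})$.

\begin{theorem}\label{contr}
There are $H$, $\kappa>0$ and $\eps_0>0$ with the following property. Let $\eps\le\eps_0$ and $r\in\{1,2\}$, and let $A$ and $B$ be symmetric with
\begin{equation}\label{close}
\|A-\bar A\|_{X^2}+\|B-\bar A_t\|_{X^r}\le\kappa\eps .
\end{equation}
Then every solution of \eqref{L}, \eqref{BC}, \eqref{gain} with $G=0$ and $Z(0)\in\D^r$ satisfies
\[
\|Z(T)\|_{H^r}\le\tfrac14\|Z(0)\|_{H^r}.
\]
\end{theorem}

\pf By the approximation in Lemma \ref{wp}, it is enough to consider smooth coefficients. Fix $H$ and $r$. Take any sequence of problems with $\eps\to0$, $\kappa\to0$ and $\|Z(0)\|_{H^r}=1$. We show that along a subsequence
\begin{equation}\label{goal}
\limsup\|Z(T)\|_{H^r}\le KH^{-1/2}.
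\end{equation}
Here and below, $K$ denotes constants independent of $H$. The theorem then follows by contradiction, once $KH^{-1/2}<1/4$.

The sequence index is suppressed, and $o(\cdot)$ is uniform in $t$. We may assume that the order of the blocks is fixed and that the phases converge. By Lemma \ref{wp}, $Z$ is bounded in $X^r$.

\emph{Step 1: the first stage removes the low frequencies.} On $[0,t_0]$ we have $\bar A=A_0$, so the estimates of Lemma \ref{wp} there do not involve $H$. Thus $\|Z(t_0)\|_{H^r}\le K$.

With $A=A_0$, $B=0$ and $f=b$, the problem generates a contraction semigroup on $L^2$ with compact resolvent. An eigenvector with an imaginary eigenvalue would satisfy $b\cdot y(1)=0$, and hence $z(1)=0$. By (H2) it would be a mode of a single wave $j$. Such a mode has $b\cdot y(1)\ne0$ by (H1). So there are no imaginary eigenvalues, and the semigroup is strongly stable \cite{AB}. This is the argument of \cite{MO}.

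The states $Z(1)$ lie in a compact subset of $L^2$. On any fixed interval $[1,t']$, $Z$ differs from the orbit of the semigroup by $o(1)$ in $L^2$, since $(A-A_0)z_t+Bz=o(1)$. Hence $\limsup\|Z(t')\|_{L^2}$ is arbitrarily small if $t'$ is large. The $L^2$ estimate in Lemma \ref{wp} and interpolation now give
\begin{equation}\label{low}
\sup_{t_0\le t\le T}\Big(\|Z(t)\|_{L^2}+\sum_{k<r}\|Z_k(t)\|_{L^\infty}\Big)\to0 .
\end{equation}

\emph{Step 2: the motion between gates.} Let $w_j^\pm$ be the variables \eqref{w} for $k=r$. Unfold the energy density of wave $j$ onto $\T$ by setting
\[
E_j(x,t)=w_j^+(x,t)^2,\qquad E_j(-x,t)=w_j^-(x,t)^2,\qquad 0<x<1 .
\]
In the moving coordinate $\theta=x-t/\zeta_j$, this defines a measure $E_j(\theta+t/\zeta_j,t)\,d\theta$ on $\T$.

\begin{lemma}\label{avg}
On each interval between consecutive gates, and after the last gate, a subsequence of these measures converges weakly$^*$, uniformly in $\tau=\eps t$. The limit $\nu_j(\tau)$ solves
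\begin{equation}\label{transport}
\partial_\tau\nu_j+\partial_\theta(a_j\nu_j)=-(2r+1)(\partial_\theta a_j)\,\nu_j .
\end{equation}
Here $a_j=\varphi_j(\tau-2i)\sin\pi m_j(\theta-\theta_i)$ in cycle $i$ of block $j$, and $a_j=0$ at all other times.
\end{lemma}

\pf See Appendix \ref{app}.

\medskip
Equation \eqref{transport} moves mass along the flow of $a_j$ and multiplies it by the Jacobian of the flow to the power $-(2r+1)$. In the first half of cycle $i$ of block $j$, the flow is $\theta\mapsto\theta_i+\Psi_j(\theta-\theta_i)$. In the second half it is the inverse map. The measures $\nu_l$ with $l\neq j$ do not move during this cycle.

\emph{Step 3: the effect of a gate.} In a gate for wave $j$, write $f=ge_j/(\zeta_jb_j)$. By \eqref{refl} and \eqref{low}, at $x=1$,
\begin{equation}\label{gate}
w_j^-=-\frac{1-g}{1+g}\,w_j^++o(1),\qquad
w_l^-=-w_l^++\frac{2g}{1+g}\,\frac{\zeta_lb_l}{\zeta_jb_j}\,w_j^++o(1)\quad(l\ne j),
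\end{equation}
with errors in $L^2(dt)$.

The gate has the fixed length $\ell$. During it, each $w_l^\pm$ is constant along characteristics between reflections, up to $o(1)$ in $L^2$. In the coordinate $\theta$, the characteristics move by $O(\eps)$, with Jacobian $1+O(\eps)$. Each meets $x=1$ at most $K$ times, and at least once while $g_1=1$. When a characteristic of wave $j$ meets $x=1$, its coordinate is $\theta=1-t/\zeta_j$, so that $g=g_1\chi_j(\theta-\theta_i)$.

Let $\nu_l^{\rm in}$ and $\nu_l^{\rm out}$ be the limit measures before and after the gate. The first relation in \eqref{gate} gives
\begin{equation}\label{absorb}
\nu_j^{\rm out}\le\nu_j^{\rm in},\qquad \nu_j^{\rm out}\big(\theta_i+\Psi_j(I)\big)=0 .
\end{equation}
It also gives
\[
\limsup\int g^2\,w_j^+(1,t)^2\,dt\le K\,\nu_j^{\rm in}\big(\theta_i+\Psi_j(2\bar I)\big).
\]
The second relation and the triangle inequality then give, for $l\ne j$,
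\begin{equation}\label{spill}
\nu_l^{\rm out}(\T)^{1/2}\le\nu_l^{\rm in}(\T)^{1/2}+K\,\nu_j^{\rm in}\big(\theta_i+\Psi_j(2\bar I)\big)^{1/2}.
\end{equation}
For the first gate the same statements hold with $j=N$ and with both arcs replaced by $\T$.

\emph{Step 4: the total disturbance.} Let $M_l=\nu_l(\T)^{1/2}$, evaluated between cycles. After the first gate, $M_N=0$ and all $M_l\le K$.

Consider cycle $i$ of block $j$. By Step 2 and \eqref{absorb}, the measure $\nu_j$ at its end is at most the measure at its start, and it vanishes on $\theta_i+I$. By \eqref{stretch} and Step 2,
\[
\nu_j^{\rm in}\big(\theta_i+\Psi_j(2\bar I)\big)\le(H/2)^{-(2r+1)}M_j^2\le8H^{-3}M_j^2 .
\]
So by \eqref{spill} the cycle increases each $M_l$, $l\ne j$, by at most $KH^{-3/2}M_j$.

The arcs $\theta_i+I$ cover $\T$, and $P\le KH$. Therefore block $j$ ends with $M_j=0$. It increases each other $M_l$ by at most $KH^{-1/2}$ times the value of $M_j$ at the start of the block.

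There are $N-1$ blocks, so all $M_l$ stay below $K$. Each $M_l$ is zero at some time, and afterwards it gains at most $KH^{-1/2}$ in total. Hence $\limsup\|Z_r(T)\|_{L^2}\le KH^{-1/2}$. By \eqref{L} and \eqref{low},
\[
\|Z(T)\|_{H^r}\le K\|Z_r(T)\|_{L^2}+o(1),
\]
and \eqref{goal} follows. $\square$

\medskip
From now on $H$ is fixed as in Theorem \ref{contr}. Extend $V^{(1)}$ and $f$ periodically, with period $T=\tau_*/\eps$, and close the loop in \eqref{sys} by
\begin{equation}\label{law}
V(t)=s_*+\eps V^{(1)}(t)-f(t)\cdot u(1,t).
\end{equation}

\begin{theorem}\label{stab}
Let $s_*$ satisfy {\rm(H)}. There are $c,C,\eps_1>0$ such that the following hold for $0<\eps\le\eps_1$ and for every $U^0\in U_*+\D^2$ with $\|U^0-U_*\|_{H^2}\le c\eps$.
\begin{itemize}
\item[(i)] The closed loop \eqref{sys}, \eqref{law} has a unique solution with $U(0)=U^0$ for all $t\ge0$, and $\|U(t)-U_*\|_{H^2}\le C\eps$.
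\item[(ii)] One of these solutions, $U_{\rm per}$, is $T$-periodic, and
\[
\|U(t)-U_{\rm per}(t)\|_{H^1}\le Ce^{-c\eps t}\,\|U^0-U_{\rm per}(0)\|_{H^1}.
\]
\item[(iii)] If instead \eqref{law} is applied for one period with each of the parameters $\eps,\eps/2,\eps/4,\dots$ in turn, then
\[
\|U(t)-U_*\|_{H^2}\le\frac{C\eps}{1+\eps t}.
\]
\end{itemize}
\end{theorem}

\pf Take $\bar U$ from Lemma \ref{ref}. Since $\bar u=0$ wherever $f\ne0$, the law \eqref{law} is \eqref{BC} for $Z=U-\bar U$.

Let $\varrho=\kappa'\eps$, with $\kappa'$ a small constant. If $\|\tilde z\|_{X^2}\le\varrho$, the coefficients \eqref{AB} make the left side of \eqref{close}, with $r=2$, at most $C(\varrho+\eps^2)\le\kappa\eps$. By Lemma \ref{wp}, the linear closed loop satisfies
\[
\|Z\|_{X^2}\le C(c\eps+\eps^2)\le\varrho
\]
when $c$ and $\eps$ are small. Apply Lemma \ref{fp}, with $\mathcal K$ defined by the initial condition and \eqref{BC}. This gives a solution of the nonlinear closed loop on $[0,T]$.

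Split $Z$ into the parts due to $Z(0)$ and to $G$. Theorem \ref{contr} and \eqref{est} give
\begin{equation}\label{half}
\|U(T)-U_*\|_{H^2}\le\tfrac14\|U^0-U_*\|_{H^2}+C\eps^2\le\tfrac12c\eps ,
\end{equation}
and $U(T)\in U_*+\D^2$. Iteration gives existence and the bound in (i). It also gives (iii): the $n$th period has length $2^nT$, and the solution has size $C2^{-n}\eps$ during it.

Let $U$ and $U^\sharp$ be two solutions. Their difference solves \eqref{L}, \eqref{BC} with $G=0$ and
\[
A=S(\sigma),\qquad B=\int_0^1S'\big(\sigma^\sharp+\vartheta(\sigma-\sigma^\sharp)\big)[\sigma^\sharp_t]\,d\vartheta .
\]
The $L^2$ estimate gives uniqueness. If both solutions are within $\varrho$ of $\bar U$ in $X^2$, these coefficients satisfy \eqref{close} with $r=1$, after decreasing $\kappa'$ if necessary.

By Theorem \ref{contr}, the period map therefore contracts $H^1$ distances by the factor $1/4$. By \eqref{half} it preserves the ball of radius $c\eps$ in $U_*+\D^2$, which is complete in the $H^1$ metric. Its fixed point defines $U_{\rm per}$. Together with \eqref{est} for $r=1$, this proves (ii). $\square$

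\medskip
By interpolation, the convergence in (ii) is also exponential in $C^1[0,1]$. Note that (iii) is uniform, and that data and solution are measured in the same norm. For a linear system a dither would have no effect on the difference of two solutions.

\section{Exact controllability}\label{S5}

\begin{definition}
The system \eqref{sys} is \emph{locally exactly controllable} from $U_{s_0}$ to $U_{s_1}$ if there are $\delta,T>0$ with the following property. Whenever $U^0\in U_{s_0}+\D^2$ and $U^1\in U_{s_1}+\D^2$ are within $\delta$ of these equilibria in $H^2$, there is a solution with $U(0)=U^0$ and $U(T)=U^1$.
\end{definition}

\begin{theorem}\label{exact}
Let $s_*$ satisfy {\rm(H)}. There are $C,\tau_1,\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. For all $U^0,U^1\in U_*+\D^2$ within $\delta$ of $U_*$ in $H^2$, there is a solution of \eqref{sys} on $[0,T]$, with $T=\tau_1/\delta$, such that
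\[
U(0)=U^0,\qquad U(T)=U^1,\qquad \|U-U_*\|_{X^2}+\|V-s_*\|_{C^1}\le C\delta .
\]
\end{theorem}

\pf Take $\bar U$ and $\varrho=\kappa'\eps$ as in the last proof, and fix $\tilde z$ with $\|\tilde z\|_{X^2}\le\varrho$. For $Y\in\D^2$ let $Z^+[Y]$ be the solution of the linear closed loop with $G=0$ and initial value $Y$. By Theorem \ref{contr}, the map $\mathcal S^+Y=Z^+[Y](T)$ has norm at most $1/4$ on $\D^2$.

The change $(z,y)(t)\mapsto(z,-y)(T-t)$ turns \eqref{L} into the same system with coefficients $A(T-t)$ and $-B(T-t)$. By the symmetry of $\varphi_j$, the function $\sigma^{(1)}(T-t)$ is again of the form \eqref{dither}. Its cycles come in reverse order, and its phases are $-\theta_i-T/\zeta_j$.

So Theorem \ref{contr} applies backward in time, with the corresponding gain. It gives solutions $Z^-[Y]$ of \eqref{L}, with $G=0$ and final value $Y$, such that $\mathcal S^-Y=Z^-[Y](0)$ has norm at most $1/4$.

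Let $Z_G$ solve \eqref{L}, \eqref{BC} with the source $G$, with $f\equiv0$ and with zero initial value. By Lemma \ref{wp}, $\|Z_G\|_{X^2}\le C\eps^2$. The equations
\[
Y^++\mathcal S^-Y^-=U^0-U_*,\qquad \mathcal S^+Y^++Y^-=U^1-U_*-Z_G(T)
\]
are solved in $\D^2\times\D^2$ by a Neumann series. Then $Z=Z^+[Y^+]+Z^-[Y^-]+Z_G$ solves \eqref{L} and satisfies
\begin{equation}\label{side}
z(1,t)\in\R b,\qquad Z(0)=U^0-U_*,\qquad Z(T)=U^1-U_* .
\end{equation}
Moreover $\|Z\|_{X^2}\le C_1(\delta+\eps^2)$.

Choose $\eps=2C_1\delta/\kappa'$. For small $\delta$ we then have $\|Z\|_{X^2}\le\varrho$. Lemma \ref{fp}, with $\mathcal K$ defined by \eqref{side}, gives the required solution. $\square$

\medskip
It is enough that (H) holds at a single bias.

\begin{theorem}\label{bias}
Suppose that some $s_*\in\mathcal J$ satisfies {\rm(H)}. Then \eqref{sys} is locally exactly controllable from $U_{s_0}$ to $U_{s_1}$ for all $s_0,s_1\in\mathcal J$. If $s_0=s_1$ is a limit of biases satisfying {\rm(H)}, the solutions can be kept in any prescribed $H^2$ neighborhood of $U_{s_0}$.
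\end{theorem}

\pf Let $s(\tau)$, $0\le\tau\le1$, be smooth and monotone. Let it equal $s_0$ near $\tau=0$ and $s_*$ near $\tau=1$. Put $\Theta(\tau)=s'(\tau)S(s(\tau)b)b$, and on $0\le t\le1/\eps$ define
\[
\bar\sigma=s(\eps t)b+\eps^2\,\frac{x^2-1}2\,\Theta'(\eps t),\qquad \bar u=\eps x\,\Theta(\eps t).
\]
This is a reference with $G_1=O(\eps^3)$ and $G_2=0$.

Apply Lemmas \ref{wp} and \ref{fp} with $f\equiv0$ and $\varrho=\eps$. They show that the voltage $s(\eps t)$ takes every state of $U_{s_0}+\D^2$ within $\eps^2$ of $U_{s_0}$ to a state of $U_*+\D^2$ within $C\eps^2$ of $U_*$.

The system is invariant under $(\sigma,u)(t)\mapsto(\sigma,-u)(-t)$. So in the same way every target near $U_{s_1}$ is reached from some state near $U_*$. For small $\eps$, Theorem \ref{exact} joins the two states near $U_*$. At the junction times $U$ and $U_t$ are continuous, so the concatenated solution is in $X^2$.

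For the last statement, choose first $s_*$ close to $s_0$, and then $\eps$ and the parameter $\delta$ of Theorem \ref{exact} small. $\square$

\medskip
The next result shows that a long time is unavoidable in Theorem \ref{exact}. It uses the nearly coincident modes of \cite{MO}.

\begin{proposition}\label{lower}
Assume {\rm(H1)} and {\rm(H2)}. Suppose that, for all small $\delta$, every state of $U_*+\D^2$ within $\delta$ of $U_*$ can be steered to $U_*$ in a time $T(\delta)\ge1$, with $\|U-U_*\|_{X^2}\le C\delta$. Then
\[
\limsup_{\delta\to0}\ \delta^{1/5}T(\delta)>0 .
\]
If $S$ is constant, the system is not locally exactly controllable from $U_*$ to $U_*$.
\end{proposition}

\pf Every irrational number has infinitely many approximations $k/k'$, with $k$ and $k'$ odd, with error at most $1/k'^2$ \cite{Scott}. So waves $1$ and $2$ have arbitrarily large eigenfrequencies $\omega=\omega_1$ and $\omega_2$ with $|\omega_1-\omega_2|\le C/\omega$. Put
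\[
\xi=\sum_{l=1,2}c_l\cos(\omega_l\zeta_lx)e^{i\omega_lt}e_l,\qquad \eta=\sum_{l=1,2}i\zeta_lc_l\sin(\omega_l\zeta_lx)e^{i\omega_lt}e_l .
\]
Choose $c_l$ so that $b\cdot\eta(1,t)=e^{i\omega_1t}-e^{i\omega_2t}$; then $|c_l|=1/(\zeta_l|b_l|)$.

Start from $\sigma=\sigma_*$ and $u=c\,\delta\omega^{-2}\sin(\omega\zeta_1x)e_1$, with $c$ a small constant. Let
\[
Q=\nabla\Phi(\sigma)-\nabla\Phi(\sigma_*)-A_0(\sigma-\sigma_*).
\]
Integration by parts gives
\[
\frac d{dt}\int_0^1\big((\nabla\Phi(\sigma)-\nabla\Phi(\sigma_*))\cdot\xi+u\cdot\eta\big)\,dx=(V-s_*)\big(e^{i\omega_1t}-e^{i\omega_2t}\big)+\int_0^1Q\cdot\xi_t\,dx .
\]
The integral on the left has size $\delta\omega^{-2}$ at $t=0$ and vanishes at $t=T$.

Both $Q$ and $Q_t$ vanish at $t=0$ and $t=T$, and $\|Q_{tt}\|_{L^2}\le C\delta^2$. Two integrations by parts in $t$ bound the contribution of $Q$ by $C\delta^2T/\omega$.

The functions $V-s_*$ and $V'$ also vanish at $t=0$ and $t=T$. The $X^2$ bound and interpolation give $\|V'\|_{C^{1/2}}\le C\delta$. After one integration by parts, the contribution of $V$ is
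\[
i\int_0^TV'(t)\Big(\frac1{\omega_1}-\frac{e^{i(\omega_2-\omega_1)t}}{\omega_2}\Big)e^{i\omega t}\,dt .
\]
The bracket is $O(T\omega^{-2})$ in $C^1$, so this integral is $O(\delta T^2\omega^{-5/2})$. Hence
\[
1\le C\big(T^2\omega^{-1/2}+\delta T\omega\big).
\]
Taking $\delta=\omega^{-5/4}$ gives $T\ge c\,\delta^{-1/5}$.

If $S$ is constant, then $Q=0$. Local exact controllability and the open mapping theorem would give the assumed bound on $U$ with a fixed $T$. This is impossible as $\omega\to\infty$. $\square$

\begin{corollary}\label{beam}
Consider the beam \eqref{nl} with arbitrary positive $\rho,\mu,\beta,\gamma,h,L$.
\begin{itemize}
\item[(i)] If $F$ is not quadratic, the beam is locally exactly controllable by the voltage from any equilibrium to any equilibrium.
\item[(ii)] Theorems \ref{stab} and \ref{exact} apply at every equilibrium where $F'''\ne0$ and $\zeta_1/\zeta_2$ is irrational. These are all but countably many of the equilibria where $F'''\neq0$.
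\item[(iii)] If $\zeta_1/\zeta_2$ is irrational at zero bias, the beam is locally exactly controllable from rest to rest if and only if $F$ is not quadratic.
\end{itemize}
\end{corollary}

\pf If $F$ is not quadratic, then $F'''\ne0$ on some interval. Combine Lemma \ref{beamH}, Theorem \ref{bias} and Proposition \ref{lower}. $\square$

\section{Conclusions}

Magnetic effects destroy exact controllability of the linear piezoelectric beam for almost all parameters. Any departure from Hooke's law restores it, with the voltage as the only actuator. The same is true for any number of waves with one input, under condition (H). Table \ref{tab} compares the two models.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
Stress--strain law & $\zeta_1/\zeta_2$ & Exactly controllable & Exponential stabilization\\ \hline
linear \cite{MO} & odd/even or even/odd & yes & yes\\ \hline
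linear \cite{MO} & any other value & no & no\\ \hline
$F'''\ne0$ & irrational & yes & of a small periodic motion\\ \hline
$F'''\ne0$ & rational & yes & the same, at a nearby bias\\ \hline
\end{tabular}
\caption{The linear results hold in the energy space. The nonlinear results are local, for data in $H^2$.}\label{tab}
\end{table}

The results have limits. They are local, and the constants will be large when the nonlinearity is weak. The feedback measures the tip velocity as well as the current. Exponential convergence is to a small periodic motion; convergence to the equilibrium itself is obtained at the rate $1/t$ by feedback, and in finite time by open-loop control. The optimal control time is not determined between the lower bound $\delta^{-1/5}$ and the upper bound $\delta^{-1}$.

The proof uses the fact that, when the feedback is off, each wave is reflected into itself. Structures with patches, whose interfaces convert one wave into another, are not covered. Neither is hysteresis.

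\appendix
\section{Proof of Lemma \ref{avg}}\label{app}

\emph{The energy densities.} Differentiating \eqref{L} $r$ times gives
\[
A\partial_tz_r+(rA_t+B)z_r-\partial_xy_r=R,\qquad \partial_ty_r=\partial_xz_r .
\]
Here $R=-B_tz$ if $r=1$, and $R=-(A_{tt}+2B_t)z_t-B_{tt}z$ if $r=2$. The coefficients in $R$ are $O(\eps)$ in $L^2$, so $\|R\|_{L^2}=o(\eps)$ by \eqref{low}. By \eqref{close} with $\kappa\to0$,
\[
A=A_0+\eps S'(\sigma_*)[\sigma^{(1)}]+o(\eps)\ \text{ in }W^{1,\infty},\qquad B=A_t+o(\eps)\ \text{ in }L^\infty .
\]

Fix $j$, and write $\hat\zeta=\hat\zeta_j$, $\xi=\hat\zeta\,\hat e_j\cdot z_r$ and $\eta=\hat e_j\cdot y_r$. We have $\hat e_j\cdot A_t\hat e_j=2\hat\zeta\hat\zeta_t$, and the derivatives of $\hat e_j$ are orthogonal to $\hat e_j$. Therefore
\[
\xi_t-\frac{\eta_x}{\hat\zeta}=-(2r+1)\frac{\hat\zeta_t}{\hat\zeta}\,\xi+\cdots,\qquad
\eta_t-\frac{\xi_x}{\hat\zeta}=-\frac{\hat\zeta_x}{\hat\zeta^2}\,\xi+\cdots .
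\]
The dots stand for terms of two kinds. The first are $o(\eps)$ in $L^2$. The second are variables $w_l^\pm$ with $l\ne j$, multiplied by $\eps$ and by functions bounded in $C^1$.

Since $w_j^\pm=(\xi\mp\eta)/2$, the function $w=w_j^\pm$ satisfies
\begin{equation}\label{Eeq}
\partial_t(w^2)\pm\partial_x\Big(\frac{w^2}{\hat\zeta}\Big)=-(2r+1)\frac{\hat\zeta_t}{\hat\zeta}\,w^2+\eps\sum_{w'\ne w}k_{ww'}\,ww'+o(\eps).
\end{equation}
The sum runs over the other $2N-1$ characteristic variables. The functions $k_{ww'}$ are bounded in $C^1$, and the error is in $L^1(0,1)$.

Between gates, $(w_j^+)^2=(w_j^-)^2$ at both ends of the beam. So the two equations \eqref{Eeq} join into one equation for $E_j$ on $\T$, with $\hat\zeta$ extended evenly.

\emph{The cross terms.} We use the div--curl lemma \cite{Tartar} in the following form. Suppose that $w,w'\rightharpoonup0$ in $L^2$ on a planar open set, and that $(\partial_t+\lambda\partial_x)w$ and $(\partial_t+\lambda'\partial_x)w'$ tend to zero in $H^{-1}$, where $\lambda\ne\lambda'$ are constants. Then $ww'\to0$ as distributions.

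Take any sequence of time intervals of length at most one, lying between gates, and translate them to start at $0$. There $Z_r=\partial_t^rZ$ tends weakly to zero by \eqref{low}, and so does each $w_l^\pm$. Also
\[
\big(\partial_t\pm\zeta_l^{-1}\partial_x\big)w_l^\pm=\pm\partial_x\big((\zeta_l^{-1}-\hat\zeta_l^{-1})w_l^\pm\big)+O_{L^2}(\eps)\to0\quad\text{in }H^{-1}.
\]
The $2N$ speeds $\pm1/\zeta_l$ are distinct, so $ww'\to0$ as distributions whenever $w\ne w'$.

The variables are bounded in $L^2$ on every line $t={\rm const}$. By the proof of Lemma \ref{wp}, they are also bounded in $L^2$ on every line $x={\rm const}$. So $ww'$ cannot concentrate at the edges of the rectangle. Hence $\iint k\,ww'\,dx\,dt\to0$, uniformly over such intervals and over bounded sets of $k\in C^1$.

There are $O(1/\eps)$ unit intervals, and the cross terms in \eqref{Eeq} carry a factor $\eps$. Their total contribution is therefore $o(1)$.

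\emph{Averaging.} Let
\[
c(\tau,t,x)=-\zeta_j^{-2}\,\nabla\zeta_j\cdot\sigma^{(1)}(\tau,t,|x|),\qquad |x|\le1,
\]
extended with period $2$ in $x$. Then
\[
\frac1{\hat\zeta}=\frac1{\zeta_j}+\eps c+o(\eps),\qquad \frac{\hat\zeta_t}{\hat\zeta}=-\eps\zeta_jc_t+o(\eps),
\]
where $c_t$ is taken at fixed $\tau$ and $x$. For $\psi\in C^1(\T)$, \eqref{Eeq} gives
\begin{equation}\label{weak}
\left[\int_\T\psi\,E_j\,d\theta\right]_{t'}^{t''}=\eps\int_{t'}^{t''}\!\!\int_\T\big(c\,\psi'+(2r+1)\zeta_jc_t\,\psi\big)E_j\,d\theta\,dt+o(1).
\end{equation}
Here $\psi=\psi(\theta)$, and $E_j$, $c$ and $c_t$ are evaluated at $x=\theta+t/\zeta_j$.

In particular, the measures are bounded and weakly$^*$ equicontinuous in $\tau$. So a subsequence converges uniformly in $\tau$ to some $\nu_j(\tau)$.

It remains to find the mean values in $t$ of $c$ and $\zeta_jc_t$, at fixed $\tau$ and $\theta$. In a cycle of block $l$, $c$ is the product of $\sin(\Omega_lt+\pi m_l\theta_i)$ and a continuous $2$-periodic function of $\theta+t/\zeta_j$. If $l\ne j$, both means vanish, because $\zeta_j/\zeta_l$ is irrational.

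If $l=j$, then $\Omega_jt+\pi m_j\theta_i=\pi m_j(x-(\theta-\theta_i))$. The mean of $c$ is
\[
-\frac{\varphi_j(\tau-2i)}{2\Gamma_j\zeta_j^2}\int_{-1}^1\nabla\zeta_j\cdot\Sigma_j(|x|)\,\sin\pi m_j\big(x-(\theta-\theta_i)\big)\,dx=\varphi_j(\tau-2i)\sin\pi m_j(\theta-\theta_i)=a_j .
\]
The operator $\zeta_j\partial_t$ acts on this sine as $-\partial_\theta$, so the mean of $\zeta_jc_t$ is $-\partial_\theta a_j$.

In all cases the averages over time intervals of length $\ell'$ converge to these means as $\ell'\to\infty$. The convergence is uniform in $\tau$, in $\theta$ and in the position of the interval, as is seen by approximating the periodic factor by trigonometric polynomials.

Divide the time integral in \eqref{weak} into intervals of length $\ell'$. On each of them, replace $\tau$ and the measure by their values at the left endpoint. The total error tends to zero with $\eps$, because the integrands lie in a compact subset of $C(\T)$ and the measures are equicontinuous in $\tau$. Letting $\eps\to0$ and then $\ell'\to\infty$ gives
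\[
\left[\int_\T\psi\,d\nu_j\right]_{\tau'}^{\tau''}=\int_{\tau'}^{\tau''}\!\!\int_\T\big(a_j\psi'-(2r+1)(\partial_\theta a_j)\psi\big)\,d\nu_j\,d\tau ,
\]
which is \eqref{transport}. $\square$

\end{document}
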